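\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\ct}{c_\theta}
\newcommand{\st}{s_\theta}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Chirally unsuppressed probes of CP-violating Higgs couplings in $\gamma\gamma\to f\bar f$ from transverse fermion polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fermion polarization at a photon collider can reveal a neutral Higgs boson $\phi$ of indefinite CP. In the observables proposed so far, the interference of $\phi$ with the QED continuum in $\gamma\gamma\to f\bar f$ is suppressed by $m_f/\sqrt s$. We show that this suppression is absent from the transverse polarization of a single fermion when one photon is partly linearly polarized, and we obtain this polarization in closed form for any fermion mass. Eight of its moments measure separately the eight products of $\phi f\bar f$ and $\phi\gamma\gamma$ form factors. Four of them vanish to all orders if CP is conserved. For $\tau$ pairs the squared significance is within a constant factor of the limit for any measurement of the interference. At fixed beam polarization, we prove that the earlier observables fall below this limit by a factor of order $m_\tau^2/m_\phi^2+{\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}/\alpha^2$. With Compton beams and an ideal detector, the new CP test needs about $(m_\phi/70~{\rm GeV})^2$ times less luminosity than the CP-odd $\tau$ helicity asymmetry. This is a factor of 50 at 500~GeV and 200 at 1~TeV.
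\end{abstract}
\maketitle

\section{Introduction}

The Higgs boson found at the LHC behaves so far like the CP-even scalar of the Standard Model (SM). A CP-odd admixture in its couplings is still possible, and extended Higgs sectors contain further neutral states which need not be CP eigenstates. The couplings to fermions and photons are good places to look, because their CP-even and CP-odd parts can arise at the same order. For the $\tau$ lepton this is being done at the LHC \cite{CMS} through spin correlations in $\phi\to\tau^+\tau^-$ \cite{KKSZ}.

A photon collider \cite{Ginzburg} produces $\phi$ in the $s$-channel from photons whose polarization can be chosen \cite{GG}. Godbole, Kraml, Rindani and Singh \cite{GKRS} proposed to isolate the Higgs contribution to $\gamma\gamma\to f\bar f$, with $f=\tau$ or $t$, through the helicity of $f$ in collisions of circularly polarized photons. In their supersymmetric scan the CP-odd $\tau$ asymmetry $\delta P^{\rm CP}_\tau$ was about $10^{-5}$, too small to be measured.

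Other studies have enlarged the set of observables. For top quarks, linear photon polarization combined with fermion helicities determines all the form factors \cite{ACHL}. Circular polarization has been combined with decay-lepton asymmetries \cite{GRS} and with spin correlations \cite{AH}, most recently in Refs.~\cite{CKLP,Zhang}. The most extensive treatment of $\tau$ pairs is that of Ellis, Lee and Pilaftsis \cite{ELP}. They considered general photon polarization with equal fermion helicities, and equal photon helicities with general fermion spins.

In all these cases the Higgs amplitude interferes only with QED amplitudes proportional to $m_f/\sqrt s$. This costs little for the top quark, but it makes the interference small for light fermions \cite{DS}. The one large QED amplitude has opposite photon helicities and opposite fermion helicities. It was set aside in Ref.~\cite{ELP} as the least important one, and it has entered only as background.

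In this paper we make that amplitude interfere with Higgs exchange. Linear polarization of one photon connects the two initial states, and a transverse spin component of one fermion connects the two final states. Neither is enough alone. We derive the resulting polarization, construct CP tests from it, and compare their sensitivity with that of the earlier observables.

It is well known that a transverse spin exposes chirality-flipping amplitudes at first order \cite{Hikasa}. This has been applied to dipole operators \cite{WYYY} and to Higgs exchange with polarized electron beams \cite{BPS}. Linearly polarized photons and $\tau$ spins have recently been combined to probe the $\tau$ dipole moments \cite{GLS}. To our knowledge, the Higgs interference term found here and the results derived from it are new.

Section~\ref{two} sets out the amplitudes. In Sec.~\ref{three} we calculate the transverse polarization and define the observables. Section~\ref{four} gives their sensitivity and the bounds on other observables. Numerical results follow in Sec.~\ref{five} and conclusions in Sec.~\ref{six}.

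\section{Fermion pair production with linearly polarized photons}
\label{two}

We write the couplings as
\begin{align}
{\cal L}={}&-\frac{m_f}{v_0}\,\phi\,\bar f(v_f+ia_f\gamma_5)f\nonumber\\
&+\frac{\alpha\,\phi}{8\pi\sqrt s}\left(A_\gamma F_{\mu\nu}F^{\mu\nu}+B_\gamma F_{\mu\nu}\tilde F^{\mu\nu}\right),
\end{align}
with $v_0=246$~GeV. Here $v_f,a_f$ are real, and $A_\gamma,B_\gamma$ are complex form factors normalized as in Ref.~\cite{GKRS}. The sign of $\tilde F$ is chosen so that two photons of helicity $\lambda$ couple through $A_\gamma+i\lambda B_\gamma$.

In the $\gamma\gamma$ rest frame photon 1 moves along $\hat z$. The polarization vectors for helicities $\lambda_{1,2}=\pm1$ are
\begin{equation}
\bm\epsilon_1=\frac{\hat x+i\lambda_1\hat y}{\sqrt2},\qquad
\bm\epsilon_2=\frac{\hat x-i\lambda_2\hat y}{\sqrt2}.
\end{equation}
The fermion moves along $\hat n$, with polar angle $\theta$ and azimuth $\psi$. Components $1,2,3$ of spin vectors refer to the axes $(\hat\theta,\hat\psi,\hat n)$, for both $f$ and $\bar f$. We abbreviate $\ct=\cos\theta$, $\st=\sin\theta$, and
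\begin{equation}
\mu=\frac{2m_f}{\sqrt s},\quad \beta=\sqrt{1-\mu^2},\quad D=1-\beta^2\ct^2 .
\end{equation}

We write the amplitude as $8\pi\alpha Q^2\,\chi^\dagger M\eta$, where $Q$ is the fermion charge and $\chi,\eta$ are the two-component spinors of $f,\bar f$. The two QED diagrams give
\begin{align}
M^{\rm QED}&=\frac{\beta(u_1\sigma_1+u_2\sigma_2+\mu u_3\sigma_3)+i\mu\,\hat z\cdot(\bm\epsilon_1\times\bm\epsilon_2)}{D},\nonumber\\
\bm u&=(\hat n\cdot\bm\epsilon_1)\bm\epsilon_2+(\hat n\cdot\bm\epsilon_2)\bm\epsilon_1+\ct(\bm\epsilon_1\cdot\bm\epsilon_2)\hat z .
\end{align}
Adding spin-0 exchange $H_\lambda$, we have
\begin{align}
M_{\lambda\lambda}&=\frac{\mu}{D}(\lambda+\beta\sigma_3)+H_\lambda,\label{M0}\\
M_{\lambda,-\lambda}&=\frac{\beta\st}{D}\,e^{2i\lambda\psi}\,\bm q_\lambda\cdot\bm\sigma,\quad \bm q_\lambda=(\ct,\,i\lambda,\,\mu\st).\label{M2}
\end{align}
At $\psi=0$ the QED matrix elements are the known helicity amplitudes \cite{ELP}, apart from a factor $\lambda_1\lambda_2$ due to our phase convention.

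The most general spin-0 exchange has the form
\begin{gather}
H_\lambda=X_\lambda\sigma_3-iY_\lambda,\nonumber\\
X_\lambda=Z_1+i\lambda Z_2,\qquad Y_\lambda=Z_3+i\lambda Z_4,\label{H}
\end{gather}
with four complex functions $Z_k(s)$. This includes any number of mixing Higgs bosons. For a single one,
\begin{gather}
Z_k=\frac{-s\,z_k}{s-m_\phi^2+im_\phi\Gamma},\qquad \kappa=\frac{m_f}{32\pi^2Q^2v_0},\nonumber\\
z_k=\kappa\,(\beta v_fA_\gamma,\ \beta v_fB_\gamma,\ a_fA_\gamma,\ a_fB_\gamma).\label{Z}
\end{gather}
The functions $Z_1,Z_4$ conserve CP, and $Z_2,Z_3$ violate it. The QED term in Eq.~(\ref{M0}) amounts to the shifts
\begin{equation}
Z_1\to Z_1+\mu\beta/D,\qquad Z_4\to Z_4+\mu/D.\label{shift}
\end{equation}

Let photon 1 have circular polarization $\xi_1$ and linear polarization $\ell$ along $\hat x$. Let photon 2 have circular polarization $\xi_2$ only. The density matrices are
\begin{equation}
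\rho^{(1)}=\frac12\begin{pmatrix}1+\xi_1&\ell\\ \ell&1-\xi_1\end{pmatrix},\quad
\rho^{(2)}_{\lambda\lambda'}=\frac{1+\lambda\xi_2}{2}\,\delta_{\lambda\lambda'} .
\end{equation}

The decay of a fermion with spin vector $\bm P$ is distributed as $1+\bm h\cdot\bm P$, where $\bm h$ is the polarimeter vector. We define $\bar{\bm h}$ for $\bar f$ in the same way. For fully reconstructed hadronic $\tau$ decays both are unit vectors, and impact parameters supply the information needed for the reconstruction \cite{Kuhn,Jeans}. The event distribution is proportional to
\begin{align}
\Sigma={}&\sum\rho^{(1)}_{\lambda_1\lambda_1'}\rho^{(2)}_{\lambda_2\lambda_2'}\nonumber\\
&\times\Tr\big[(1+\bm h\cdot\bm\sigma)M_{\lambda_1\lambda_2}(1-\bar{\bm h}\cdot\bm\sigma)M^\dagger_{\lambda_1'\lambda_2'}\big].\label{Sigma}
\end{align}
Angle brackets denote the uniform average over $\psi$ and over the directions of $\bm h$ and $\bar{\bm h}$. The cross section is $d\sigma/d\ct=(2\pi\alpha^2Q^4N_c\beta/s)\langle\Sigma\rangle$.

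\section{Transverse fermion polarization}
\label{three}

Put $\bm h^\pm=\bm h\pm\bar{\bm h}$ and define
\begin{align}
f_1&=\ct h_2^+\cos2\psi+h_1^+\sin2\psi,\nonumber\\
f_2&=h_1^+\cos2\psi-\ct h_2^+\sin2\psi,\nonumber\\
f_3&=h_2^-\sin2\psi-\ct h_1^-\cos2\psi,\nonumber\\
f_4&=h_2^-\cos2\psi+\ct h_1^-\sin2\psi .
\end{align}
Let $\Sigma_T$ be the part of $\Sigma$ that is linear in a transverse component of one polarimeter vector and independent of the other vector. Our central result is that, for any $m_f$ and any $Z_k$,
\begin{equation}
\Sigma_T=-\frac{2\ell\beta\st}{D}\sum_{k=1}^4C_kf_k-\frac{2\mu\beta^2\st^3}{D^2}(\xi_1-\xi_2)h_1^+,\label{main}
\end{equation}
where
\begin{align}
C_1&=\im Z_1+\xi_2\,\re Z_2,\nonumber\\
C_2&=\im Z_2-\xi_2\,(\re Z_1+\mu\beta/D),\nonumber\\
C_3&=\im Z_3+\xi_2\,(\re Z_4+\mu/D),\nonumber\\
C_4&=\im Z_4-\xi_2\,\re Z_3 .
\end{align}
The Higgs terms carry no factor $\mu$, and there is no term quadratic in $Z_k$.

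To derive Eq.~(\ref{main}) we go through the three kinds of terms in Eq.~(\ref{Sigma}).

(a) If both amplitudes have equal photon helicities, both matrices are diagonal. A trace with a single $\sigma_1$ or $\sigma_2$ then vanishes. In particular the squared Higgs amplitude does not contribute.

(b) If both have opposite photon helicities, they have the same $\lambda$, because $\rho^{(2)}$ is diagonal. Apart from the factor $(\beta\st/D)^2$, the single-spin part of the trace is
\begin{equation}
2i\,\bm h^+\cdot(\bm q_\lambda\times\bm q_\lambda^*)=4\lambda(\ct h_3^+-\mu\st h_1^+).\label{b}
\end{equation}
Summing with weight $(1+\lambda\xi_1)(1-\lambda\xi_2)/4$ gives the last term of Eq.~(\ref{main}).

(c) The remaining terms pair $M_{\lambda\lambda}$ with
$M^\dagger_{-\lambda,\lambda}=(\beta\st/D)e^{2i\lambda\psi}\bm q_\lambda\cdot\bm\sigma$. They have weight $\ell(1+\lambda\xi_2)/4$ and come with their complex conjugates. We absorb the QED part of $M_{\lambda\lambda}$ by Eq.~(\ref{shift}). The single-spin part of the trace with $\bm q_\lambda\cdot\bm\sigma$ is
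\begin{equation}
2i\big[X_\lambda\,\bm h^+\cdot(\hat n\times\bm q_\lambda)-Y_\lambda\,\bm h^-\cdot\bm q_\lambda\big].
\end{equation}
Its transverse components obey
\begin{align}
e^{2i\lambda\psi}(\ct h_2^+-i\lambda h_1^+)&=f_1-i\lambda f_2,\nonumber\\
-e^{2i\lambda\psi}(\ct h_1^-+i\lambda h_2^-)&=f_3-i\lambda f_4 .
\end{align}
These terms therefore add up to
\begin{align}
-\frac{\ell\beta\st}{D}\sum_\lambda(1+\lambda\xi_2)\,\im\big[&X_\lambda(f_1-i\lambda f_2)\nonumber\\
&+Y_\lambda(f_3-i\lambda f_4)\big].
\end{align}
Inserting Eq.~(\ref{H}) and summing over $\lambda$ gives the first term of Eq.~(\ref{main}).

\subsection{Eight moments}

We have $\langle h_i^\pm h_j^\pm\rangle=\frac23\delta_{ij}$ and $\langle h_i^+h_j^-\rangle=0$, so that
\begin{equation}
\langle f_jf_k\rangle=\tfrac13(1+\ct^2)\,\delta_{jk}.
\end{equation}
Each $f_k$ is orthogonal to the terms of $\Sigma$ with no spin, with two spins, or with one longitudinal spin. It is also orthogonal to the last term of Eq.~(\ref{main}), which does not depend on $\psi$. Hence
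\begin{equation}
C_k=-\frac{3D\,\langle f_k\Sigma\rangle}{2\ell\beta\st(1+\ct^2)}.\label{proj}
\end{equation}

Take two runs of equal luminosity and equal $\ell$, with circular polarizations $(\xi_1,\xi_2)$ and $(-\xi_1,-\xi_2)$. Denote the moments (\ref{proj}) measured in them by $C_k^\uparrow$ and $C_k^\downarrow$, and form
\begin{equation}
{\cal P}_k=\frac{C_k^\uparrow+C_k^\downarrow}{2},\qquad
{\cal Q}_k=\frac{C_k^\uparrow-C_k^\downarrow}{2\xi_2}.
\end{equation}
These give the real and imaginary parts of all four $Z_k$ one by one, as listed in Table~\ref{moments}. The ${\cal P}_k$ need no circular polarization.

\begin{table}
\caption{\label{moments}The eight moments. The third column is the Higgs contribution averaged over a mass window, in units of $\pi\kappa m_\phi/(2\Delta)$. The fourth gives the name of the corresponding combination in Ref.~\cite{GKRS}.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
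Moment & Value & Window average & Name & CP\\ \hline
${\cal P}_1$ & $\im Z_1$ & $\beta v_f\re A_\gamma$ & $x_1$ & even\\
${\cal P}_2$ & $\im Z_2$ & $\beta v_f\re B_\gamma$ & $y_1$ & odd\\
${\cal P}_3$ & $\im Z_3$ & $a_f\re A_\gamma$ & $y_3$ & odd\\
${\cal P}_4$ & $\im Z_4$ & $a_f\re B_\gamma$ & $x_3$ & even\\
${\cal Q}_1$ & $\re Z_2$ & $-\beta v_f\im B_\gamma$ & $y_2$ & odd\\
${\cal Q}_2$ & $-\re Z_1-\mu\beta/D$ & $\beta v_f\im A_\gamma$ & $x_2$ & even\\
${\cal Q}_3$ & $\re Z_4+\mu/D$ & $-a_f\im B_\gamma$ & $x_4$ & even\\
${\cal Q}_4$ & $-\re Z_3$ & $a_f\im A_\gamma$ & $y_4$ & odd
\end{tabular}
\end{ruledtabular}
\end{table}

The moments survive integration over an unresolved resonance. Near the pole, with $W=\sqrt s$,
\begin{equation}
Z_k\simeq-\frac{m_\phi z_k}{2(W-m_\phi+i\Gamma/2)}.\label{pole}
\end{equation}
Its average over a symmetric window of full width $\Delta\gg\Gamma$ is $i\pi m_\phi z_k/(2\Delta)$. The propagator thus supplies the phase that the ${\cal P}_k$ require, and no absorptive part of the $\phi\gamma\gamma$ loop is needed. Each of the eight combinations of Ref.~\cite{GKRS} is measured separately and with its sign.

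\subsection{CP properties}

The moments ${\cal P}_2,{\cal P}_3,{\cal Q}_1,{\cal Q}_4$ test CP beyond tree level as well. Consider CP followed by a rotation through $\pi$ about $\hat y$, and let $\Pi$ be the reflection $y\to-y$. The photon momenta and the linear polarization are unchanged. The circular polarizations are reversed, so the two runs are exchanged.

In the final state $\hat n\to-\Pi\hat n$, $\bm h\to-\Pi\bar{\bm h}$ and $\bar{\bm h}\to-\Pi\bm h$. The transverse axes become $\Pi\hat\theta$ and $\Pi\hat\psi$. It follows that
\begin{gather}
\theta\to\pi-\theta,\qquad\psi\to\pi-\psi,\nonumber\\
h^\pm_{1,2}\to\mp h^\pm_{1,2},\qquad h_3^-\to-h_3^- .
\end{gather}
Thus $f_1,f_4$ are even and $f_2,f_3$ are odd.

If production and decay conserve CP, the four moments therefore vanish when averaged with any weight and selection that respect this map. This holds to all orders, including parity-violating electroweak corrections.

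\section{Sensitivity to a Higgs resonance}
\label{four}

We now take $f=\tau$ and a single resonance. We impose $|\ct|<c_0<1$ and keep the leading order in $\mu$. The luminosity spectrum ${\cal L}'=d{\cal L}/dW$ and the beam polarizations are treated as constant across the resonance, which is described by Eq.~(\ref{pole}). The measured mass $m$ has a Gaussian resolution $\delta$, and a bar on $Z_k$ or $H_\lambda$ denotes convolution with it.

For simplicity let $A_\gamma$ and $B_\gamma$ have a common phase, so that both photon helicities give the same Higgs rate. Otherwise the upper bounds below hold with $\Gamma_{\gamma\gamma}$ doubled.

The number of events per unit $m$ and $\ct$ is $n_0\langle\Sigma\rangle$, with $n_0=2\pi\alpha^2{\cal L}'/m_\phi^2$. An observable is the sum of a weight $w$ over events. Its significance ${\cal S}$ is the shift caused by $\phi$, divided by the Poisson error in pure QED:
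\begin{equation}
{\cal S}^2=n_0\,\frac{\left[\int dm\,d\ct\,\langle w\,\delta\Sigma\rangle\right]^2}{\int dm\,d\ct\,\langle w^2\Sigma_0\rangle}.\label{S}
\end{equation}
Here $\Sigma_0$ is the QED distribution, $\delta\Sigma$ is the smeared Higgs contribution, and an average over runs is understood. Optimal weights follow from the Cauchy--Schwarz inequality \cite{AS}.

Write $\|H\|^2=\Tr HH^\dagger$. With photons of equal helicity the number of $\phi\to\tau^+\tau^-$ events is
\begin{equation}
N=2n_0\int dW\,\|H_\lambda\|^2={\cal L}'\,\frac{8\pi^2\Gamma_{\gamma\gamma}{\cal B}_{\tau\tau}}{m_\phi^2},\label{N}
\end{equation}
where ${\cal B}$ denotes a branching ratio.

The smeared pole is $-i\int_0^\infty dt\,e^{it(m-m_\phi)-\Gamma t/2-\delta^2t^2/2}$. Its Fourier transform is confined to a half-line, so $\int\bar Z_j\bar Z_k\,dm=0$. Parseval's theorem then gives
\begin{equation}
n_0\!\int\! dm\,(\re\bar Z_k)^2=n_0\!\int\! dm\,(\im\bar Z_k)^2=\frac{\omega_k\,rN}{8},\label{par}
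\end{equation}
where
\begin{equation}
\omega_k=\frac{|z_k|^2}{\sum_j|z_j|^2},\qquad r=\Gamma\int_0^\infty dt\,e^{-\Gamma t-\delta^2t^2}.
\end{equation}
The factor $r$ tends to 1 for $\Gamma\gg\delta$ and to $\sqrt\pi\,\Gamma/(2\delta)$ for $\Gamma\ll\delta$.

The square of a smeared Lorentzian of unit area integrates in the same way to $r/(\pi\Gamma)$. Together with $N/n_0=4\pi\Gamma_{\gamma\gamma}{\cal B}_{\tau\tau}/\alpha^2$, this gives
\begin{equation}
n_0\int dm\left(\overline{\|H_\lambda\|^2}\right)^2=rN\,\frac{{\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}}{\alpha^2}.\label{par2}
\end{equation}

We shall need three integrals over $|\ct|<c_0$:
\begin{gather}
I_1=\int\frac{(1+\ct^2)^2\,d\ct}{1+\ct^2+\ct^4},\qquad I_2=\int\frac{d\ct}{1-\ct^4},\nonumber\\
I_3=\int\frac{1-\ct^2}{1+\ct^2}\,d\ct .
\end{gather}
For $c_0=0.9$ they are $2.091$, $2.205$ and $1.131$.

\subsection{The transverse moments}

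For $\mu\to0$ only Eq.~(\ref{M2}) contributes to the continuum, and
\begin{align}
\st^2\Sigma_0={}&(1-\xi_1\xi_2)\big[(1+\ct^2)(1+h_3\bar h_3)\nonumber\\
&+\st^2(h_1\bar h_1-h_2\bar h_2)\big]+2(\xi_1-\xi_2)\ct h_3^+ .\label{S0}
\end{align}
After averaging over $\psi$, $f_1^2$ and $f_2^2$ both become $\frac12[(h_1^+)^2+\ct^2(h_2^+)^2]$. Likewise $f_3^2$ and $f_4^2$ become $\frac12[\ct^2(h_1^-)^2+(h_2^-)^2]$. In each case the square bracket of Eq.~(\ref{S0}) yields $\frac13(1+\ct^2)^2+\frac19\st^4$.

The products $f_1f_2$ and $f_3f_4$ average to zero over $\psi$. The other mixed products are odd under $\bm h\leftrightarrow\bar{\bm h}$, while $\Sigma_0$ is even. Hence
\begin{equation}
\langle f_jf_k\Sigma_0\rangle=\frac49(1-\xi_1\xi_2)\frac{1+\ct^2+\ct^4}{\st^2}\,\delta_{jk}.\label{var}
\end{equation}
The variance is the same in both runs, so the eight moments are uncorrelated.

By Eqs.~(\ref{proj}) and (\ref{var}), the best weight for ${\cal P}_k$ is
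\begin{equation}
w=f_k\,\im\bar Z_k\,\frac{\st(1+\ct^2)}{1+\ct^2+\ct^4}.
\end{equation}
With Eq.~(\ref{par}) it gives ${\cal S}^2=I_1\ell^2\omega_krN/[8(1-\xi_1\xi_2)]$. The moment ${\cal Q}_j$ that contains $\re Z_k$ adds $\xi_2^2$ times as much. The eight moments together, and the four CP-odd ones, therefore give
\begin{gather}
{\cal S}^2_{\rm all}=\frac{I_1}{8}K\,rN,\qquad
{\cal S}^2_{\rm CP}=(\omega_2+\omega_3)\,{\cal S}^2_{\rm all},\label{new}\\
K=\frac{\ell^2(1+\xi_2^2)}{1-\xi_1\xi_2}.
\end{gather}
The size of the continuum has cancelled, and no power of $m_\tau/m_\phi$ remains beyond the Yukawa coupling contained in $N$.

This is optimal up to a constant factor. For any two independently prepared photon beams and any measurement of the $\tau$ spins, the term linear in the Higgs amplitude has
\begin{equation}
{\cal S}^2\le4c_0\,rN.\label{limit}
\end{equation}
The argument is that of the quantum Cram\'er--Rao bound \cite{BC}. Regard $\bar H$ and the QED amplitude $M$ as maps from photon states to fermion-pair states. Let $\rho$ be the two-photon density matrix, and let $E\ge0$ describe one outcome of the measurement. Then
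\begin{equation}
\big[2\re\Tr(E\bar H\rho M^\dagger)\big]^2\le4\,\Tr(E\bar H\rho\bar H^\dagger)\,\Tr(EM\rho M^\dagger).
\end{equation}
The last factor is the QED rate for that outcome. Dividing by it and summing over outcomes gives ${\cal S}^2\le4n_0\int dm\,d\ct\,\Tr(\bar H\rho\bar H^\dagger)$.

Now $\rho$ is a mixture of product states with normalized helicity components $b_\lambda$ and $d_\lambda$. For each of them the Higgs matrix is $\sum_\lambda b_\lambda d_\lambda\bar H_\lambda$, with $\sum_\lambda|b_\lambda d_\lambda|\le1$. Its norm is therefore at most $\|\bar H_\lambda\|$. Since $n_0\int dm\,\|\bar H_\lambda\|^2=rN/2$, Eq.~(\ref{limit}) follows.

Because $I_1\ge2c_0$, the eight moments reach at least a fraction $K/16$ of this limit. For fully polarized beams, with $\xi_2=1$ and $\ell^2=1-\xi_1^2>0$, one has $K=2(1+\xi_1)$. The fraction is then at least $1/8$ for $\xi_1=0$, and this lower bound tends to $1/4$ as $\xi_1\to1$.

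\subsection{The earlier observables}

Polarizations and spin correlations correspond to weights
\begin{equation}
w=\sum_{a,b=0}^3w_{ab}\,h_a\bar h_b,\qquad h_0=\bar h_0=1,\label{class}
\end{equation}
where the $w_{ab}$ may depend on the run and on $m,\theta,\psi$. We consider two classes:
\begin{enumerate}
\item Neither photon is linearly polarized, and the $w_{ab}$ are arbitrary.
\item Both photons have arbitrary polarization, and $w_{ab}=0$ whenever exactly one of $a,b$ is transverse.
\end{enumerate}
Applied to $\tau$ pairs, all the rates, polarizations and spin correlations of Refs.~\cite{GKRS,ACHL,AH,ELP,CKLP,Zhang} are built from weights in these classes.

Let $\Pi_2$ project on opposite photon helicities, and let $p$ be the largest number for which $\rho-p\Pi_2\ge0$ in every run. It is positive whenever both beams are partially polarized. For circular polarizations $\xi_1=\xi_2=\pm\xi$ it equals $(1-\xi^2)/4$. We show that every observable in class $\nu=1,2$ obeys
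\begin{equation}
{\cal S}\le\sqrt{\frac{k_0\,rN}{p}}\left[\sqrt{\nu I_2}\,\mu+\frac{\sqrt{I_3{\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}}}{2\alpha}\right],\label{old}
\end{equation}
where $k_0=2+2/\sqrt3$. The bound includes both the interference and the squared Higgs amplitude. In the proof, angle brackets average over the spins only.

\emph{The variance.} From $\rho\ge p\Pi_2$ and Eq.~(\ref{S0}),
\begin{equation}
\Sigma_0\ge4p\,\frac{1+\ct^2}{\st^2}\Big(1+\sum_it_ih_i\bar h_i\Big),\qquad|t_i|\le1 .
\end{equation}
Let $o_{ab}$ be the coefficients of $w$ in the orthonormal basis formed from $1,\sqrt3h_i$ and $1,\sqrt3\bar h_j$. Then
$\langle w^2h_i\bar h_i\rangle=\frac23(o_{00}o_{ii}+o_{i0}o_{0i})$. By the Cauchy--Schwarz inequality, the sum of these terms with weights $t_i$ is at most $\langle w^2\rangle/\sqrt3$ in magnitude. Thus $\langle w^2\Sigma_0\rangle\ge V\langle w^2\rangle$, with
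\begin{equation}
V=4p\Big(1-\frac1{\sqrt3}\Big)\frac{1+\ct^2}{\st^2}=\frac{16p}{3k_0}\,\frac{1+\ct^2}{\st^2}.
\end{equation}

\emph{The selection rule.} Split the QED matrix into its diagonal and off-diagonal parts. In class 1, $H_\lambda$ interferes only with Eq.~(\ref{M0}), which is diagonal. In class 2, conjugation by $\sigma_3$ shows that the interference with the off-diagonal part is odd under reversal of all transverse spin components. It then has exactly one transverse index and is orthogonal to $w$.

In both classes we may therefore replace $\delta\Sigma$ by $\delta\Sigma'$, in which only the diagonal QED part is kept. Equation~(\ref{S}) then gives
\begin{equation}
{\cal S}^2\le n_0\int dm\,d\ct\,\frac{d\psi}{2\pi}\,\frac{\langle\delta\Sigma'^2\rangle}{V}.\label{norm}
\end{equation}
The right side is a squared norm. By the triangle inequality it is enough to bound the linear and quadratic terms separately for pure product photon states. In class 1 these can be taken to be helicity states.

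\emph{The linear term.} Let $U$ be the diagonal QED matrix for such a state. On the photon states $(++,--,+-,-+)$, its coefficients of $1$ and of $\sigma_3$ are $\mu/\st^2$ times the vectors
\[
(1,-1,0,0)\quad{\rm and}\quad(1,1,\st^2e^{2i\psi},\st^2e^{-2i\psi}).
\]
These are orthogonal, with squared norms 2 and at most 4. Hence $\|U\|^2\le8\mu^2/\st^4$. For equal photon helicities $\|U\|^2=4\mu^2/\st^4$. In class $\nu$ we thus have $\|U\|^2\le4\nu\mu^2/\st^4$.

Write $1+\bm h\cdot\bm\sigma=2\chi\chi^\dagger$ and $1-\bar{\bm h}\cdot\bm\sigma=2\eta\eta^\dagger$, and put $a_U=2\chi^\dagger U\eta$. Define $a_H$ in the same way from the Higgs matrix $\bar H$ of the state. The linear term is $2\re(a_U^*a_H)$. Since $\int\bar Z_j\bar Z_k\,dm=0$, its square integrates to $2\int dm\,|a_U|^2|a_H|^2$.

The Higgs matrix is proportional to a unitary one. Thus $|a_H|^2=\|\bar H\|^2(1+\bm h\cdot T_H\bar{\bm h})$, with no single-spin terms. The correlation matrix $T$ of any pure state has $\Tr\,T^{\rm T}T\le3$, so
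\begin{align}
\langle|a_U|^2|a_H|^2\rangle&=\|U\|^2\|\bar H\|^2\big(1+\tfrac19\Tr\,T_U^{\rm T}T_H\big)\nonumber\\
&\le\tfrac43\|U\|^2\|\bar H\|^2 .
\end{align}
Using $n_0\int dm\,\|\bar H\|^2\le rN/2$, the linear term in Eq.~(\ref{norm}) is at most $k_0\nu I_2\mu^2\,rN/p$.

\emph{The quadratic term.} This is $\overline{\|H\|^2}\,(1+\bm h\cdot T_H\bar{\bm h})$, whose mean square is $\frac43(\overline{\|H\|^2})^2$. By Eq.~(\ref{par2}) it gives at most $k_0I_3\,rN{\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}/(4p\alpha^2)$. Adding the square roots of the two contributions proves Eq.~(\ref{old}).

Comparison with Eq.~(\ref{new}) shows that, for given beams, the transverse moments outperform both classes by an arbitrarily large factor when $\mu^2$ and ${\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}/\alpha^2$ are small.

\subsection{Two standard CP tests}

For two CP-odd observables we can calculate the significance itself. Both use circular beams with $\xi_1=\xi_2=\pm\xi$. The equal-helicity fraction of the luminosity is then $(1+\xi^2)/2$.

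The first is the helicity asymmetry $\delta P_\tau^{\rm CP}$ of Ref.~\cite{GKRS}. Using both $\tau$ leptons, it is the moment of $h_3^-$ summed over the two runs. The coefficient of $h_3^-$ in $\Sigma$ comes from
\begin{equation}
\Tr(\sigma_3M_{\lambda\lambda}M_{\lambda\lambda}^\dagger)=4\re\Big[\Big(\frac{\mu\beta}{D}+X_\lambda\Big)\Big(\frac{\lambda\mu}{D}-iY_\lambda\Big)^{\!*}\Big].
\end{equation}
The product $X_\lambda Y_\lambda^*$ is real and drops out. The part even in $\lambda$ is $4\mu\,\im(\beta Z_3-Z_2)/D$. From Eq.~(\ref{S0}), $\langle(h_3^-)^2\Sigma_0\rangle=\frac49(1-\xi^2)(1+\ct^2)/\st^2$. Optimal weights in $m$ and $\theta$ give
\begin{equation}
{\cal S}^2_{\rm hel}=\frac{(1+\xi^2)^2}{2(1-\xi^2)}\,I_2\,\mu^2\,\frac{|z_3-z_2|^2}{\sum_j|z_j|^2}\,rN.\label{hel}
\end{equation}
The last fraction is at most $2(\omega_2+\omega_3)$.

The second is the triple product $(\bm h\times\bar{\bm h})_3$ \cite{KKSZ,ELP}. With $\tan\vartheta=a_\tau/v_\tau$, its coefficient in the squared Higgs amplitude has magnitude $\|H\|^2|\sin2\vartheta|$. Its mean square is $2/9$, and the spin-dependent terms of $\Sigma_0$ do not affect its variance. By Eq.~(\ref{par2}),
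\begin{equation}
{\cal S}^2_{\rm triple}=\frac{(1+\xi^2)^2}{18(1-\xi^2)}\,I_3\sin^22\vartheta\;\frac{{\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}}{\alpha^2}\,rN.\label{triple}
\end{equation}

\section{Numerical Results}
\label{five}

The numbers below are evaluations of the preceding formulas for $c_0=0.9$ and an ideal detector. No simulation is involved.

Consider Compton backscattering with machine parameter $x$, electron polarization $P_e$, and circular and linear laser polarizations $P_c$ and $P_t$. At energy fraction $y\le y_m=x/(1+x)$, the photon flux is proportional to $F$, and the photon polarizations are given by \cite{Ginzburg}
\begin{align}
F&=G-4\zeta(1-\zeta)-P_eP_c\,\zeta x(2\zeta-1)(2-y),\nonumber\\
\xi F&=P_e\zeta x\big[1+(1-y)(2\zeta-1)^2\big]-P_c(2\zeta-1)G,\nonumber\\
\ell F&=2\zeta^2P_t ,
\end{align}
where $\zeta=y/[x(1-y)]$ and $G=1-y+1/(1-y)$.

We take $P_e=0.8$ and represent the high-energy peak by $y=0.95\,y_m$. In the standard configuration both lasers have $P_c=-1$, giving circular polarization $\xi$. For the new observables, laser 1 is switched to $P_t=1$ and $\xi_2=\xi$ is unchanged. This lowers the flux by a factor $\varepsilon$, which we include by replacing $N$ with $\varepsilon N$ in Eq.~(\ref{new}). Table~\ref{numbers} lists the beam parameters.

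\begin{table}
\caption{\label{numbers}Beam parameters, the luminosity gain $R$ of Eq.~(\ref{R}), and significances for the 500~GeV example.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $x=1.8$ & $x=4.8$\\ \hline
$\xi$ & 0.978 & 0.942\\
$\xi_1$ & 0.607 & 0.747\\
$\ell$ & 0.605 & 0.281\\
$K$ & 1.77 & 0.505\\
$\varepsilon$ & 0.660 & 0.687\\ \hline
$R$ at 125 GeV & 3.8 & 3.2\\
$R$ at 500 GeV & 62 & 51\\
$R$ at 1 TeV & 250 & 210\\ \hline
${\cal S}_{\rm CP}$ (this paper) & 4.3 & 2.3\\
${\cal S}_{\rm triple}$ & 1.6 & 0.9\\
${\cal S}_{\rm hel}$ & 0.5 & 0.3
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Gain in luminosity}

The value $\delta P^{\rm CP}_\tau\sim10^{-5}$ of Ref.~\cite{GKRS} depends on the couplings and acceptance used there, so we do not take it as our baseline. We compare instead with Eq.~(\ref{hel}), which gives that asymmetry the same angular cut and optimal weights. If one of the two CP-odd couplings dominates, the gain in luminosity is
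\begin{equation}
R=\frac{{\cal S}^2_{\rm CP}}{{\cal S}^2_{\rm hel}}=\frac{\varepsilon KI_1}{4I_2}\,\frac{1-\xi^2}{(1+\xi^2)^2}\,\frac{m_\phi^2}{4m_\tau^2}.\label{R}
\end{equation}
For arbitrary couplings it is at least half of this. Numerically, $R=(m_\phi/64~{\rm GeV})^2$ for $x=1.8$ and $R=(m_\phi/70~{\rm GeV})^2$ for $x=4.8$. It does not depend on the width or the mass resolution.

For $B_\gamma=0$, Eqs.~(\ref{new}) and (\ref{triple}) show that the gain over the triple product is at least $6\times10^{-7}/({\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau})$ for both values of $x$.

The general bound (\ref{old}) is not tight, but it is informative for weak resonances. Take $x=1.8$ and ${\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}=10^{-8}$. Then ${\cal S}^2_{\rm all}$ exceeds the result of every class 1 observable in the standard configuration by at least a factor of 3 at 500~GeV and 6 at 1~TeV. These factors rise to 9 and 37 as ${\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}\to0$.

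\subsection{Two examples}

First consider a heavy state decaying to $\tau$ pairs, with $m_\phi=500$~GeV, $\Gamma=2.5$~GeV, ${\cal B}_{\tau\tau}\simeq1$ and ${\cal B}_{\gamma\gamma}=2\times10^{-7}$. Let $B_\gamma=0$ and $|a_\tau|=|v_\tau|$. For ${\cal L}'=10$~fb$^{-1}$/GeV in the standard configuration and $\delta=10$~GeV, we find $N=615$ and $r=0.193$. As Table~\ref{numbers} shows, the new moments give a $4.3\sigma$ signal of CP violation for $x=1.8$, where the two standard tests give $1.6\sigma$ and $0.5\sigma$.

Next consider the 125~GeV Higgs boson, for which $|A_\gamma|\simeq3.3$. At $\theta=90^\circ$, Eq.~(\ref{main}) gives a CP-odd $\tau^-$ polarization normal to the scattering plane. Relative to the continuum rate and averaged over the two runs, it is
\begin{equation}
P_\perp=-\frac{2\ell\,\sin2\psi}{1-\xi_1\xi_2}\,\frac{\pi\kappa m_\phi}{2\Delta}\,a_\tau\re A_\gamma ,
\end{equation}
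and it is opposite for $\tau^+$. With $x=1.8$ and the window $\Delta=2$~GeV of Ref.~\cite{GKRS}, its amplitude is about $0.02\,|a_\tau|$.

Here ${\cal B}_{\gamma\gamma}{\cal B}_{\tau\tau}\simeq1.4\times10^{-4}$, so the triple product remains the more precise measure of $\vartheta$. The new moments add the sign of $v_\tau A_\gamma$, which the squared Higgs amplitude cannot give. For $\Gamma=4.1$~MeV, $\Gamma_{\gamma\gamma}=9.3$~keV, ${\cal B}_{\tau\tau}=0.063$, $\delta=2$~GeV and the same ${\cal L}'$, Eq.~(\ref{new}) gives ${\cal S}\simeq2.5$. The two signs are then separated by about $5\sigma$.

Real spectra, imperfect $\tau$ reconstruction and reducible backgrounds will lower these significances. The new moments need only one analyzed spin per term, whereas the triple product needs two. On the other hand, they need the $\tau$ direction and azimuth to be measured. A detector study is required to settle the net effect.

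\section{Conclusions}
\label{six}

We have shown that the chiral suppression of Higgs--continuum interference in $\gamma\gamma\to f\bar f$ can be avoided. With one linearly polarized photon, the transverse polarization of a single fermion is given by Eq.~(\ref{main}), in which Higgs exchange interferes with the leading QED amplitude. Eight uncorrelated moments determine all eight form-factor combinations. Four of them are tests of CP to all orders.

For $\tau$ pairs, the significance (\ref{new}) is within a constant factor of the limit (\ref{limit}) for any measurement of the interference. The polarizations and spin correlations considered previously obey the bound (\ref{old}), which is parametrically smaller for a heavy resonance with a small diphoton branching ratio. Relative to the CP-odd helicity asymmetry of Ref.~\cite{GKRS}, the required luminosity falls by a factor of 50 or more at 500~GeV and about 200 at 1~TeV.

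The gain is not universal. It disappears for masses below about 70~GeV, and it decreases as the circular beams approach perfect polarization. For the phase of the $\tau$ coupling of the 125~GeV Higgs boson, the triple product is statistically better. The linear polarization at the Compton edge falls as $2/x$, so the method suits optical-laser designs and not X-ray designs \cite{XCC}. Our comparisons are confined to the $\tau^+\tau^-$ channel and to statistical errors at leading order.

\begin{thebibliography}{99}
\bibitem{CMS} CMS Collaboration, arXiv:2606.03510.
\bibitem{KKSZ} M.~Kr\"amer, J.~H.~K\"uhn, M.~L.~Stong and P.~M.~Zerwas, Z.\ Phys.\ C {\bf 64}, 21 (1994).
\bibitem{Ginzburg} I.~F.~Ginzburg, G.~L.~Kotkin, S.~L.~Panfil, V.~G.~Serbo and V.~I.~Telnov, Nucl.\ Instrum.\ Meth.\ {\bf 219}, 5 (1984).
\bibitem{GG} B.~Grzadkowski and J.~F.~Gunion, Phys.\ Lett.\ B {\bf 294}, 361 (1992).
\bibitem{GKRS} R.~M.~Godbole, S.~Kraml, S.~D.~Rindani and R.~K.~Singh, hep-ph/0609113.
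\bibitem{ACHL} E.~Asakawa, S.~Y.~Choi, K.~Hagiwara and J.~S.~Lee, hep-ph/0005313.
\bibitem{GRS} R.~M.~Godbole, S.~D.~Rindani and R.~K.~Singh, hep-ph/0211136.
\bibitem{AH} E.~Asakawa and K.~Hagiwara, hep-ph/0305323.
\bibitem{CKLP} S.~Y.~Choi, D.~W.~Kang, J.~S.~Lee and C.~B.~Park, arXiv:2603.12830.
\bibitem{Zhang} X.-Y.~Zhang, H.-X.~Wang, H.-L.~Li, T.-F.~Feng and Z.-G.~Si, arXiv:2611.36763.
\bibitem{ELP} J.~Ellis, J.~S.~Lee and A.~Pilaftsis, Nucl.\ Phys.\ B {\bf 718}, 247 (2005), hep-ph/0411379.
\bibitem{DS} L.~J.~Dixon and Y.~Sofianatos, arXiv:0812.3712.
\bibitem{Hikasa} K.~Hikasa, Phys.\ Rev.\ D {\bf 33}, 3203 (1986).
\bibitem{WYYY} X.-K.~Wen, B.~Yan, Z.~Yu and C.-P.~Yuan, arXiv:2307.05236.
\bibitem{BPS} R.~Boughezal, F.~Petriello and K.~\c{S}im\c{s}ek, arXiv:2407.12975.
\bibitem{GLS} Y.-C.~Guo, P.-C.~Lu and Z.-G.~Si, arXiv:2612.24458.
\bibitem{Kuhn} J.~H.~K\"uhn, hep-ph/9307269.
\bibitem{Jeans} D.~Jeans, arXiv:1507.01700.
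\bibitem{AS} D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992); M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C {\bf 62}, 397 (1994).
\bibitem{BC} S.~L.~Braunstein and C.~M.~Caves, Phys.\ Rev.\ Lett.\ {\bf 72}, 3439 (1994).
\bibitem{XCC} U.~S.~Qureshi, T.~Barklow and A.~Schwartzman, arXiv:2605.16756.
\end{thebibliography}

\end{document}
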